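\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\rd}{{/}}
\newcommand{\ld}{{\backslash}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\nt}{{\sim}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\tw}{\mathbf{n}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\NCA}{\mathcal{NCA}}
\newcommand{\RL}{\mathcal{RL}_{\mathrm{cy}}}
\newcommand{\RLF}{\mathcal{RLF}_{\mathrm{cy}}}

\begin{document}

\title{Twist-products and filters of involutive extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Nelson conucleus algebra is known to embed into a twist structure over the image of its conucleus. We show that the range of this embedding is always determined by a lattice filter in an involutive extension of that image. This turns the adjunction of Busaniche, Galatos and Marcos into a categorical equivalence for the whole variety. The filter can be taken in the image itself when the image is involutive or divisible, commutative or not. In general it cannot: the largest number of non-isomorphic algebras with the same $n$-element image is $n^{n/2-o(n)}$.
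\end{abstract}

\maketitle

\section*{Introduction}

Many algebras of logics with strong negation can be represented as algebras of pairs, by a construction that goes back to Kalman \cite{Kal}. Such a representation has two stages. One first embeds the algebra into a twist structure, and then identifies the pairs in the range of the embedding. The second stage is the one that yields a categorical equivalence. It is due to Sendlewski \cite{Sen} for Nelson algebras and to Odintsov \cite{Odi} for their paraconsistent version. In both cases the relevant pairs $(a,b)$ are selected by requiring that $a\jn b$ belong to a filter.

In \cite{BGM}, Busaniche, Galatos and Marcos carry out the first stage for the much larger variety $\NCA$ of Nelson conucleus algebras. They represent each member as a twist-product over a pair $(\m L,\imath)$, where $\m L$ is a residuated lattice and $\imath$ is a cyclic element, and they obtain an adjunction. They complete the second stage when $\m L$ is a Brouwerian algebra and when $\m L$ is commutative, integral and involutive. For Kalman lattices, Busaniche and Cignoli \cite{BC} and Aglian\`o and Marcos \cite{AM} describe twist-products by filters over further classes of bounded commutative integral residuated lattices, such as the Stonean ones. In another direction, Rivieccio and Busaniche \cite{RB} extend the construction to negations that are not involutive. We know of no earlier description of the twist-products over an arbitrary residuated lattice, even a commutative and integral one.

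Our first aim is to complete the second stage for all of $\NCA$. We show that twist-products correspond to certain symmetric relations on $L$, which we call \textbf{balanced}. We then prove that every balanced relation has the form $\nt a\le b$ in some involutive residuated lattice that contains $\m L$ as a subalgebra. The main result, Theorem \ref{main}, follows: every Nelson conucleus algebra is isomorphic to one with universe
$$\{(a,b)\in L\times L: ab\le\imath,\ a\oplus b\in F\},$$
where $F$ is a lattice filter of the free involutive extension of $\m L$, and $\NCA$ is equivalent to a category of triples $(\m L,\imath,F)$. Thus the formula used in \cite{BC,BGM} for involutive $\m L$ covers every case, once $\oplus$ may take values outside $L$.

Our second aim is to decide whether the extension can be avoided, so that $F$ is a filter of $\m L$ as in Sendlewski's theorem. We show that it can for all involutive and all divisible residuated lattices (Theorems \ref{involutive} and \ref{divisible}), without commutativity or bounds. These classes contain the two cases of \cite{BGM}. In the last section we show that in general it cannot. Theorem \ref{count} gives matching upper and lower estimates for the number of non-isomorphic algebras over an $n$-element residuated lattice, and this number is too large to be encoded by any fixed number of subsets of $L$. We do not characterize the individual residuated lattices whose own filters suffice.

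\section{Preliminaries}

We fix the notation and state the results that we borrow. Our general reference is \cite{GJKO}.

\subsection{Residuated lattices}

A \textbf{residuated lattice} $\m L=(L,\jn,\mt,\cdot,\ld,\rd,e)$ is a lattice with a monoid structure such that $xy\le z$ iff $y\le x\ld z$ iff $x\le z\rd y$. Products are evaluated before divisions, and divisions before lattice operations. Multiplication distributes over joins. The divisions preserve meets in the numerator and turn joins in the denominator into meets. We also use the identities
\begin{gather*}
x\ld(y\ld z)=yx\ld z,\qquad (z\rd y)\rd x=z\rd xy,\\
(x\ld y)\rd z=x\ld(y\rd z),\qquad (z\rd(x\ld z))\ld z=x\ld z.
\end{gather*}
We call $\m L$ \textbf{integral} if $e$ is its top element. In the commutative case we write $x\to y$ for $x\ld y=y\rd x$. An element $\imath$ is \textbf{cyclic} if $x\ld\imath=\imath\rd x$ for all $x$. The pairs $(\m L,\imath)$ with $\imath$ cyclic, and the homomorphisms that preserve $\imath$, form the category $\RL$. Lattice filters are always nonempty.

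\subsection{Involutive residuated lattices}

An \textbf{involutive residuated lattice} has an additional operation $\nt$ with $\nt\nt x=x$ and $x\ld\nt y=\nt x\rd y$. So, as in \cite{BGM}, involutions are cyclic. The De Morgan laws hold, as do $x\ld y=\nt(\nt y\cdot x)$ and $y\rd x=\nt(x\cdot\nt y)$. The operation
$$x\oplus y=\nt(\nt y\cdot\nt x)=\nt x\ld y=x\rd\nt y$$
preserves meets in each argument and has neutral element $f=\nt e$. Moreover,
\begin{equation}\label{eq:shift}
(x\rd z)\oplus y=\nt(\nt y\cdot z\cdot\nt x)=x\oplus(z\ld y).
\end{equation}

We need the phase space construction of cyclic linear logic.

\begin{lem}[see \cite{Yet} and {\cite[Chapter 6]{Ros}}]\label{phase}
Let $W$ be a monoid with unit $e$, and let $P\subseteq W$ satisfy $uv\in P$ iff $vu\in P$. For $X\subseteq W$ put $X^\perp=\{w: xw\in P\text{ for all }x\in X\}$. The sets $X^\perp$, ordered by inclusion, form an involutive residuated lattice. Its meet is intersection, its involution is ${}^\perp$, its unit is $\{e\}^{\perp\perp}$, and for all $X,Y\subseteq W$,
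$$X^{\perp\perp}\jn Y^{\perp\perp}=(X\cup Y)^{\perp\perp},\qquad X^{\perp\perp}\cdot Y^{\perp\perp}=(XY)^{\perp\perp}.$$
\end{lem}

\subsection{Twist structures and Nelson conuclei}

A \textbf{Nelson conucleus algebra} is a pair $(\m A,\tw)$, where $\m A$ is an involutive residuated lattice and $\tw$ is an interior operator on it with
$$\tw(x\jn y)=\tw(x)\jn\tw(y),\qquad \tw(xy)=\tw(x)\tw(y),\qquad xy=\tw(x)y\jn x\tw(y).$$
The \textbf{image} $\m A_\tw$ is the residuated lattice on $\tw[A]$ that inherits $\jn$, $\cdot$ and $e$. Its meet and divisions are those of $\m A$ followed by $\tw$. We put $\m R(\m A,\tw)=(\m A_\tw,\tw(\nt e))$.

For $(\m L,\imath)\in\RL$, let $\Tw(L,\imath)=\{(a,b)\in L\times L: ab\le\imath\}$. This set is the universe of a Nelson conucleus algebra $\m T(\m L,\imath)$ with unit $(e,\imath)$ and
\begin{align*}
\nt(a,b)&=(b,a), & (a,b)\jn(a',b')&=(a\jn a',b\mt b'),\\
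\tw(a,b)&=(a,a\ld\imath), & (a,b)\cdot(a',b')&=(aa',\ b'\rd a\mt a'\ld b).
\end{align*}
The meet and the divisions are defined from these operations. A \textbf{twist-product over} $(\m L,\imath)$ is a subalgebra that contains $(a,a\ld\imath)$ for every $a\in L$. We identify twist-products with their universes.

\begin{thm}[{\cite[Section 3.2]{BGM}}]\label{known}
The assignments $\m R:\NCA\to\RL$ and $\m T:\RL\to\NCA$ are adjoint functors, where $\m R$ restricts morphisms and $\m T(h)$ is the restriction of $h\times h$. Moreover:
\begin{enumerate}
\item The map $a\mapsto(a,a\ld\imath)$ is an isomorphism from $(\m L,\imath)$ onto $\m{RT}(\m L,\imath)$.
\item The map $\phi(x)=(\tw(x),\tw(\nt x))$ is an isomorphism from $(\m A,\tw)$ onto a twist-product over $\m R(\m A,\tw)$.
\end{enumerate}
\end{thm}

\section{Balanced relations}

In this section we replace twist-products by objects whose definition does not involve $\imath$. For $U\subseteq L\times L$ we write $U[a]=\{b:(a,b)\in U\}$. Upsets of $L\times L$ and the upward closure $\up U$ always refer to the coordinatewise order, and not to the order of the twist structure.

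\begin{definition}
A binary relation $U$ on a residuated lattice $\m L$ is \textbf{balanced} if for all $a,b,c\in L$:
\begin{enumerate}
\item[(B1)] $(a,b)\in U$ implies $(b,a)\in U$,
\item[(B2)] $U[a]$ is a lattice filter,
\item[(B3)] $(a\rd c,b)\in U$ iff $(a,c\ld b)\in U$.
\end{enumerate}
\end{definition}

If $\m L$ is integral, then (B1) and (B2) give $(e,a)\in U$ for every $a$.

\begin{lem}\label{basic}
Let $U$ satisfy (B1) and (B2). Then $U$ is an upset, and it contains $(a\jn a',b\mt b')$ whenever it contains $(a,b)$ and $(a',b')$. Moreover, (B3) is equivalent to
\begin{enumerate}
\item[(B4)] if $(a,b)\in U$, then $(ac,c\ld b)\in U$ and $(ca,b\rd c)\in U$ for all $c$.
\end{enumerate}
\end{lem}

\begin{proof}
By (B1) and (B2), $U$ is closed upwards in each coordinate. So if $(a,b),(a',b')\in U$, then the filter $U[a\jn a']$ contains $b$ and $b'$, hence $b\mt b'$.

Assume (B3) and let $(a,b)\in U$. Since $a\le ac\rd c$ and $a\le c\ld ca$, the pairs $(ac\rd c,b)$ and $(b,c\ld ca)$ are in $U$. By (B3), so are $(ac,c\ld b)$ and $(b\rd c,ca)$.

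Assume (B4). If $(a\rd c,b)\in U$, then $((a\rd c)c,c\ld b)\in U$, so $(a,c\ld b)\in U$. If $(c\ld b,a)\in U$, then $(c(c\ld b),a\rd c)\in U$, so $(b,a\rd c)\in U$.
\end{proof}

\begin{thm}\label{balanced}
Let $(\m L,\imath)\in\RL$. The map $U\mapsto U\cap\Tw(L,\imath)$ is an order isomorphism from the balanced relations that contain $(e,\imath)$ onto the twist-products over $(\m L,\imath)$. Its inverse is $S\mapsto\up S$.
\end{thm}

\begin{proof}
Let $U$ be balanced with $(e,\imath)\in U$, and put $S=U\cap\Tw(L,\imath)$. By (B1) and Lemma \ref{basic}, $S$ is closed under $\nt$ and $\jn$. If $(a,b),(a',b')\in S$, then by (B4) the filter $U[aa']$ contains $b'\rd a$ and $a'\ld b$. So $S$ is closed under products. Applying (B4) to $(e,\imath)$ gives $(a,a\ld\imath)\in S$ for all $a$. Thus $S$ is a twist-product. If $(a,b)\in U$, then $(a,b\mt a\ld\imath)\in S$, and therefore $U=\up S$.

Conversely, let $S$ be a twist-product and put $U=\up S$. Then $U$ is symmetric and contains $(e,\imath)$, and each $U[a]$ is an upset containing $a\ld\imath$. If $(a,b)$ and $(a,b')$ lie above $s,s'\in S$, then $(a,b\mt b')$ lies above the element $s\jn s'$ of $S$. This gives (B2). If $(a,b)$ lies above $s\in S$, then $(ac,c\ld b)$ lies above $s\cdot(c,c\ld\imath)$, and $(ca,b\rd c)$ lies above $(c,c\ld\imath)\cdot s$. This gives (B4).

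Finally, let $(a,b)\in\Tw(L,\imath)$ lie above $(a_1,b_1)\in S$. Since $b_1\le b\le a\ld\imath$ and $a\le b\ld\imath$, we have
$$\big((a_1,b_1)\jn(a,a\ld\imath)\big)\mt\nt(b,b\ld\imath)=(a,b_1)\mt(b\ld\imath,b)=(a,b).$$
So $(a,b)\in S$, and $U\cap\Tw(L,\imath)=S$. Both maps clearly preserve inclusion.
\end{proof}

\begin{lem}\label{morphisms}
Let $S$ and $S'$ be twist-products over $(\m L,\imath)$ and $(\m L',\imath')$. Then $h\mapsto(h\times h)|_S$ is a bijection from the morphisms $h:(\m L,\imath)\to(\m L',\imath')$ with $(h\times h)[\up S]\subseteq\up S'$ onto the morphisms from $S$ to $S'$ in $\NCA$.
\end{lem}

\begin{proof}
For such an $h$, the homomorphism $\m T(h)$ maps $S$ into $\up S'\cap\Tw(L',\imath')=S'$. Its values on the pairs $(a,a\ld\imath)$ determine $h$.

Let $g:S\to S'$ be a morphism. By Theorem \ref{known}(1), applied to $\m R(g)$, there is a morphism $h$ in $\RL$ with $g(a,a\ld\imath)=(h(a),h(a)\ld\imath')$. Since $g$ commutes with $\tw$, the first coordinate of $g(a,b)$ is $h(a)$. Since $g$ commutes with $\nt$, the second is $h(b)$. As $h$ is monotone, $(h\times h)[\up S]\subseteq\up S'$.
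\end{proof}

We can already tell when no additional data are needed.

\begin{cor}
The embedding $\phi:(\m A,\tw)\to\m{TR}(\m A,\tw)$ is onto iff for every $y\in A$ there is $x\in A$ with $\tw(x\jn\nt x)\le y$.
\end{cor}

\begin{proof}
The total relation on $A_\tw$ is balanced. So by Theorem \ref{balanced}, $\phi$ is onto iff $\up\phi[A]$ is total. This holds iff $\up\phi[A]$ contains every pair $(\tw(y),\tw(y))$. Such a pair lies above $\phi(x)$ iff $\tw(x\jn\nt x)\le\tw(y)$, that is, iff $\tw(x\jn\nt x)\le y$.
\end{proof}

\section{Involutive extensions}

An \textbf{involutive extension} of a residuated lattice $\m L$ is an involutive residuated lattice $\m B$ whose $\nt$-free reduct has $\m L$ as a subalgebra. A lattice filter $F$ of $\m B$ is \textbf{symmetric over} $L$ if $a\oplus b\in F$ implies $b\oplus a\in F$ for all $a,b\in L$. Extending the notation of \cite{BGM}, we put
$$U_F=\{(a,b)\in L\times L: a\oplus b\in F\},\qquad \Tw(L,\imath,F)=U_F\cap\Tw(L,\imath).$$

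\begin{lem}\label{sound}
Let $(\m L,\imath)\in\RL$, and let $F$ be a lattice filter of an involutive extension of $\m L$. If $F$ is symmetric over $L$ and contains $e\oplus\imath$, then $U_F$ is balanced and $\Tw(L,\imath,F)$ is a twist-product over $(\m L,\imath)$.
\end{lem}

\begin{proof}
Condition (B1) is assumed, and (B3) follows from \eqref{eq:shift}. The set $U_F[a]$ is nonempty because $a\oplus(a\ld\imath)=(a\rd a)\oplus\imath\ge e\oplus\imath$. It is a filter because $\oplus$ preserves meets. Now apply Theorem \ref{balanced}.
\end{proof}

We now prove that every balanced relation arises in this way. Embeddings of residuated lattices into involutive ones are known \cite{GR}, and a related construction for commutative bimonoids appears in \cite{GP}. Here we need an embedding in which the relation $\nt a\le b$ on $L$ is prescribed.

Fix a balanced relation $U$ on $\m L$. Let $W$ be the free product of the monoid $(L,\cdot,e)$ and the free monoid on new letters $\bar a$, for $a\in L$. Each $w\in W$ has a unique expression
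$$w=c_0\,\bar a_1\,c_1\cdots\bar a_k\,c_k\qquad(k\ge0,\ a_j,c_j\in L).$$
We call $k$ the \textbf{degree} of $w$. For $k\ge1$, the \textbf{trace} of $w$ is the $k$-tuple
$$(c_1\ld a_1,\ \dots,\ c_{k-1}\ld a_{k-1},\ c_kc_0\ld a_k).$$
Let $P$ consist of
\begin{itemize}
\item the words $c_0\bar a_1c_1$ of degree $1$ with $c_1c_0\le a_1$, that is, with trace above $e$,
\item the words of degree $2$ whose trace is in $U$,
\item all words of degree at least $3$.
\end{itemize}
The letter $\bar a$ will become $\nt a$, and $w\in P$ will become $w\le f$.

\begin{lem}\label{pole}
For all $a,b,c\in L$ and $u,v,w\in W$ we have:
\begin{enumerate}
\item $uv\in P$ iff $vu\in P$.
\item $\bar a\,c\,w\in P$ iff $\overline{c\ld a}\,w\in P$.
\item $c\,\bar a\,w\in P$ iff $\overline{a\rd c}\,w\in P$.
\item $\overline{a\mt b}\,w\in P$ iff $\bar aw\in P$ and $\bar bw\in P$.
\item $(a\jn b)w\in P$ iff $aw\in P$ and $bw\in P$.
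\item If $\bar au\in P$ and $av\in P$, then $uv\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Moving a factor $c\in L$ from the front of a word to its end does not change the trace. Moving a letter $\bar a$ permutes the trace cyclically. The claim follows from (B1).

(2) The two words have the same trace, because $cc_0\ld a=c_0\ld(c\ld a)$.

(3) If $w$ has degree $0$, both sides say that $wc\le a$. If $w=c_0\bar bc_1$, the two traces are
$$(c_0\ld a,\ c\ld(c_1\ld b))\quad\text{and}\quad((c_0\ld a)\rd c,\ c_1\ld b),$$
and (B3) applies. For higher degrees both sides are true.

(4) If $w$ has degree $0$, both sides say that $w\le a\mt b$. For degree $1$ we use $c_0\ld(a\mt b)=c_0\ld a\mt c_0\ld b$, together with (B1) and (B2). For higher degrees both sides are true.

(5) If $w$ has degree $0$, both sides are false. Otherwise write $w=w'\bar dc$. By (1) and (2), for $x\in L$ we have $xw\in P$ iff $\overline{cx\ld d}\,w'\in P$. Since $c(a\jn b)\ld d=ca\ld d\mt cb\ld d$, the claim follows from (4).

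(6) If $u$ has degree $0$, then $u\le a$, and (5) gives $uv\in P$. So let $u$ have positive degree. The degree of $v$ is positive because $av\in P$. If it is at least $2$, then $uv$ has degree at least $3$ and we are done.

It remains to consider $v=c_0\bar bc_1$. Then $av\in P$ means that $a\le b'$, where $b'=(c_1\ld b)\rd c_0$. By (4), $\overline{b'}u\in P$. By (3) and (1), $\overline{c_1\ld b}\,uc_0\in P$. By (2), $\bar bc_1uc_0\in P$, and (1) gives $uv\in P$.
\end{proof}

\begin{thm}\label{extension}
For every balanced relation $U$ on a residuated lattice $\m L$ there is an involutive extension $\m B$ of $\m L$ such that, for all $a,b\in L$,
$$(a,b)\in U\quad\text{iff}\quad\nt a\le b\quad\text{iff}\quad e\le a\oplus b.$$
If $\m L$ is finite, commutative or integral, then so is $\m B$.
\end{thm}

\begin{proof}
The items cited below are those of Lemma \ref{pole}. By (1), Lemma \ref{phase} produces an involutive residuated lattice $\m B$ from $W$ and $P$. Put $j(a)=\{\bar a\}^\perp$. Then $j(a)\cap L=\{c:c\le a\}$, so $j$ is injective and $\{a\}^{\perp\perp}\subseteq j(a)$. The reverse inclusion is (6). Hence
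$$j(a)=\{\bar a\}^\perp=\{a\}^{\perp\perp}.$$
By the second expression, $j$ preserves products and the unit, and by (5) it preserves joins. By the first expression and (4), it preserves meets. By (2) and (3),
\begin{align*}
j(c)\ld j(a)&=\nt(\nt j(a)\cdot j(c))=\{\bar ac\}^\perp=j(c\ld a),\\
j(a)\rd j(c)&=\nt(j(c)\cdot\nt j(a))=\{c\bar a\}^\perp=j(a\rd c).
\end{align*}
So $j$ is an embedding. Also, $\nt j(a)=\{\bar a\}^{\perp\perp}$ is contained in $j(b)$ iff $\bar b\bar a\in P$, that is, iff $(a,b)\in U$.

If $L$ is finite, there are finitely many words of degree at most $2$, and $\{w\}^\perp=W$ for all other words. Every element of $\m B$ is an intersection of sets $\{w\}^\perp$, so $\m B$ is finite.

If $\m L$ is commutative, (B3) gives $(c\to a,c'\to b)\in U$ iff $(cc'\to a,b)\in U$. With (B1), this shows that membership in $P$ does not depend on the order of the factors of a word. Hence $(XY)^\perp=(YX)^\perp$, and $\m B$ is commutative.

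Finally, let $\m L$ be integral and $w\in P$. By (5), $cw\in P$ for all $c\in L$. We claim that also $\bar aw\in P$ for all $a$. Only the case $w=c_0\bar bc_1$ needs an argument. There $c_0\le c_1\ld b$, and (B4) applied to $(e,a)$ gives $(c_0,c_0\ld a)\in U$. So the trace $(c_0\ld a,c_1\ld b)$ of $\bar aw$ is in $U$. Thus $WP\subseteq P$, and the unit $\{e\}^{\perp\perp}=P^\perp$ is the top element $W$.
\end{proof}

Combining Theorems \ref{balanced} and \ref{extension} with Lemma \ref{sound} for $F=\{x:e\le x\}$, we see that a twist-product is the region between two negations.

\begin{cor}
The twist-products over $(\m L,\imath)\in\RL$ are exactly the sets
$$\{(a,b)\in L\times L:\ \nt a\le b\le a\ld\imath\},$$
where $\nt$ is taken in an involutive extension of $\m L$ with $\nt e\le\imath$.
\end{cor}

\section{Sendlewski-style representation}

We first establish the equivalence for all of $\NCA$. We then treat two classes in which the filter can be found inside the image.

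\subsection{The general case}

Let $\m E(\m L)$ be the involutive residuated lattice presented by the generators $L$ and the operation tables of $\m L$. Every homomorphism from $\m L$ to the reduct of an involutive residuated lattice factors uniquely through $\m E(\m L)$. By Theorem \ref{extension}, applied to $U=L\times L$, the canonical map $\m L\to\m E(\m L)$ is injective. We call $\m E(\m L)$ the \textbf{free involutive extension} of $\m L$. Each homomorphism $h:\m L\to\m L'$ extends uniquely to $\m E(h):\m E(\m L)\to\m E(\m L')$.

\begin{definition}
A \textbf{sum filter over} $(\m L,\imath)\in\RL$ is a lattice filter $F$ of $\m E(\m L)$ such that:
\begin{enumerate}
\item[(S1)] $F$ is generated, as a lattice filter, by elements $a\oplus b$ with $a,b\in L$,
\item[(S2)] $F$ is symmetric over $L$,
\item[(S3)] $e\oplus\imath\in F$.
\end{enumerate}
The objects of the category $\RLF$ are the triples $(\m L,\imath,F)$ with $F$ a sum filter over $(\m L,\imath)$. A morphism to $(\m L',\imath',F')$ is a morphism $h$ of $\RL$ with $\m E(h)[F]\subseteq F'$.
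\end{definition}

\begin{thm}\label{main}
The following hold.
\begin{enumerate}
\item For every $(\m L,\imath)\in\RL$, the map $F\mapsto\Tw(L,\imath,F)$ is an order isomorphism from the sum filters over $(\m L,\imath)$ onto the twist-products over $(\m L,\imath)$.
\item Let $(\m A,\tw)\in\NCA$ and $\imath=\tw(\nt e)$. Let $F_A$ be the lattice filter of $\m E(\m A_\tw)$ generated by the sums $\tw(x)\oplus\tw(\nt x)$ for $x\in A$, with $\oplus$ computed in $\m E(\m A_\tw)$. Then $F_A$ is a sum filter, and $\phi$ is an isomorphism from $(\m A,\tw)$ onto $\Tw(A_\tw,\imath,F_A)$.
\item The categories $\NCA$ and $\RLF$ are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $F$ is a sum filter, then $U_F$ is balanced by Lemma \ref{sound}, and it contains $(e,\imath)$. By (S1), $F$ is generated by $\{a\oplus b:(a,b)\in U_F\}$. Hence $F\subseteq F'$ iff $U_F\subseteq U_{F'}$.

Now let $U$ be any balanced relation containing $(e,\imath)$. Let $F$ be the lattice filter of $\m E(\m L)$ generated by $\{a\oplus b:(a,b)\in U\}$, so that $U\subseteq U_F$. Take $\m B$ as in Theorem \ref{extension}, and let $g:\m E(\m L)\to\m B$ be the homomorphism that is the identity on $L$. It sends every generator of $F$, and hence every element of $F$, above $e$. So if $(a,b)\in U_F$, then $e\le a\oplus b$ holds in $\m B$, which means that $(a,b)\in U$. Thus $U=U_F$, and it follows that $F$ is a sum filter. Theorem \ref{balanced} completes the argument.

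(2) By Theorem \ref{known}, $\phi[A]$ is a twist-product. Its sum filter is generated by the elements $a\oplus b$ with $(a,b)\in\up\phi[A]$. Since $\oplus$ is monotone, this filter is $F_A$.

(3) By (S1), we have $\m E(h)[F]\subseteq F'$ iff $(h\times h)[U_F]\subseteq U_{F'}$. So by Lemma \ref{morphisms}, sending $(\m L,\imath,F)$ to $\Tw(L,\imath,F)$ and $h$ to the restriction of $h\times h$ defines a full and faithful functor. By (2) it is essentially surjective.
\end{proof}

\subsection{The case of involutive images}

If $\m L$ is involutive, it is an involutive extension of itself, and no other is needed. For commutative integral $\m L$ this representation is known; see \cite{BC} and \cite[Section 5.2]{BGM}.

\begin{thm}\label{involutive}
Let $\m L$ be an involutive residuated lattice and let $\imath\in L$ be cyclic. Then $F\mapsto\Tw(L,\imath,F)$ is an order isomorphism from the symmetric lattice filters of $\m L$ that contain $e\oplus\imath$ onto the twist-products over $(\m L,\imath)$.
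\end{thm}

\begin{proof}
For such a filter, $U_F$ is balanced by Lemma \ref{sound}, and $F=U_F[f]$ because $f$ is neutral for $\oplus$. Conversely, let $U$ be balanced with $(e,\imath)\in U$, and put $F=U[f]$. Since $a=f\rd\nt a$, condition (B3) shows that $(a,b)\in U$ iff $(f,\nt a\ld b)\in U$, that is, iff $a\oplus b\in F$. Thus $U=U_F$, so $F$ is symmetric and contains $e\oplus\imath$. Now apply Theorem \ref{balanced}.
\end{proof}

\subsection{The case of divisible images}

A residuated lattice is \textbf{divisible} if it satisfies
$$x(x\ld y)=x\mt y=(y\rd x)x.$$
Taking $x=e$ shows that it is integral. These algebras are also known as integral GBL-algebras. They include Brouwerian algebras, basic hoops, pseudo BL-algebras and negative cones of lattice-ordered groups. Since $w\le x$ implies $w=(w\rd x)x$, they have the property
\begin{equation}\label{eq:down}
\text{if } w\le x \text{ and } xp=xq, \text{ then } wp=wq,
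\end{equation}
and also its mirror image. Fix a divisible residuated lattice $\m L$. The role of $\oplus$ will be played by the term
$$a\boxplus b=(a\ld ab)\ld b,$$
which is familiar from Wajsberg hoops \cite{AP}. We say that $d$ is \textbf{$z$-dense} if $w\rd d=w$ for all $w\le z$, and \textbf{dense} if it is $z$-dense for some $z$. We also put
$$K=\{x\in L: zx=z\text{ for some }z\in L\}.$$

\begin{lem}\label{range}
The set $K$ is the range of $\boxplus$. It is a lattice filter, it is closed under products, and it contains all dense elements.
\end{lem}

\begin{proof}
Let $q=a\ld ab$. Then $aq=ab$ and $b\le q$, so $ab(a\boxplus b)=aq(q\ld b)=ab$. Thus $a\boxplus b\in K$. Conversely, if $zx=z$, then $z\boxplus x=e\ld x=x$.

By integrality, $K$ is an upset containing $e$. If $z_1x_1=z_1$ and $z_2x_2=z_2$, then \eqref{eq:down} gives $zx_1x_2=z$ for $z=z_1\mt z_2$. So $K$ is closed under products, and hence under meets. If $d$ is $z$-dense and $w=z\mt d$, then $wd=(w\rd d)d=w\mt d=w$.
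\end{proof}

The next lemma is a local and non-commutative form of the decomposition into a regular and a dense element, which is well known for Heyting algebras and BL-algebras. See \cite{AO} for double negation in bounded hoops.

\begin{lem}\label{decomposition}
The following hold in $\m L$.
\begin{enumerate}
\item If $z\le a$ and $u=z\rd(a\ld z)$, then there is $\delta$ such that $a=u\mt\delta$ and $\delta\ld w=w$ for all $w\le z$.
\item If $z\le p$ and $(z\rd p)q\le z$, then there is a $z$-dense $d$ such that $d(p\ld b)\le q\ld b$ for all $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $r=a\ld z=u\ld z$ and $\delta=u\ld a$. Then $z\le r\le\delta$, and $u\delta=a$ because $a\le u$. Hence
$$\delta\ld r=u\delta\ld z=r\qquad\text{and}\qquad\delta r=\delta(\delta\ld r)=\delta\mt r=r.$$
By the mirror image of \eqref{eq:down}, $\delta x=x$ for all $x\le r$. If $w\le z$, then $\delta\ld w\le\delta\ld r=r$, so $\delta\ld w=\delta(\delta\ld w)=\delta\mt w=w$. Finally, $u\rd\delta=z\rd\delta r=z\rd r=u$, and therefore $u\mt\delta=(u\rd\delta)\delta=u\delta=a$.

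(2) Put $v=(z\rd p)\ld z$, so that $q\le v$. By the mirror image of (1), $p=v\mt d$ for a $z$-dense $d$. Then $qd\le p$, so $qd(p\ld b)\le b$.
\end{proof}

\begin{lem}\label{stable}
Let $a,b,c,z\in L$.
\begin{enumerate}
\item If $z\le ab$ and $t=(a\ld z)\ld b$, then $dt\le a\boxplus b\le t$ for some $z$-dense $d$.
\item If $z\le a\mt b$ and $t=(a\ld z)\ld(c\ld b)$, then $dt\le((a\rd c)\ld z)\ld b\le t$ for some $z$-dense $d$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $z\le a$. Let $r=a\ld z$, and take $u$ and $\delta$ from Lemma \ref{decomposition}(1). Note that $\delta u\le a$. We will find $p$ and $q$ with $z\le p\le q$ such that $t=p\ld b$, the middle term is $q\ld b$, and
$$\delta(z\rd p)q\le z.$$
This inequality gives $(z\rd p)q\le\delta\ld z=z$, so Lemma \ref{decomposition}(2) then finishes the proof.

(1) Take $p=r\jn b$ and $q=a\ld ab$. Then $z\le p\le q$, $p\ld b=t$ and $ap=ab=aq$. Since $z\rd p\le z\rd r=u$, we have $\delta(z\rd p)\le a$. By \eqref{eq:down}, $\delta(z\rd p)q=\delta(z\rd p)p\le z$.

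(2) Take $p=cr\jn z$ and $q=(a\rd c)\ld z$. Then $p\le q$ because $(a\rd c)cr\le z$, and $p\ld b=cr\ld b=t$ because $z\le b$. Also $z\rd p=z\rd cr=u\rd c$, so $\delta(z\rd p)c\le\delta u\le a$. Thus $\delta(z\rd p)\le a\rd c$, and $\delta(z\rd p)q\le z$.
\end{proof}

\begin{definition}
A lattice filter $F$ of the divisible residuated lattice $\m L$ is \textbf{admissible} if:
\begin{enumerate}
\item[(A1)] $F\subseteq K$,
\item[(A2)] $dx\in F$ whenever $x\in F$ and $d$ is dense,
\item[(A3)] $a\boxplus b\in F$ implies $b\boxplus a\in F$.
\end{enumerate}
\end{definition}

\begin{thm}\label{divisible}
Let $\m L$ be divisible and let $\imath\in L$ be cyclic. Then
$$F\mapsto\{(a,b)\in L\times L: ab\le\imath,\ a\boxplus b\in F\}$$
is an order isomorphism from the admissible filters of $\m L$ onto the twist-products over $(\m L,\imath)$. If $\m L$ is commutative, then (A3) follows from (A2).
\end{thm}

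\begin{proof}
Let $F$ be a lattice filter that satisfies (A2). The element $(a\ld z)\ld b$ increases as $z$ decreases, so Lemma \ref{stable}(1) gives
\begin{equation}\label{eq:eventually}
a\boxplus b\in F\quad\text{iff}\quad(a\ld z)\ld b\in F\text{ for some }z,
\end{equation}
and a witness $z$ may be replaced by any smaller element.

Suppose that $F$ is admissible, and let $V_F=\{(a,b):a\boxplus b\in F\}$. Condition (B1) for $V_F$ is (A3). By \eqref{eq:eventually}, $V_F[a]$ is the directed union of the filters $\{b:(a\ld z)\ld b\in F\}$, which gives (B2). Condition (B3) follows from \eqref{eq:eventually}, Lemma \ref{stable}(2) and (A2). So $V_F$ is balanced, and it contains $(e,\imath)$ by integrality. By (A1) and Lemma \ref{range},
\begin{equation}\label{eq:recover}
F=\{a\boxplus b:(a,b)\in V_F\}.
\end{equation}
Hence $F\mapsto V_F$ is an order embedding.

By Theorem \ref{balanced}, it remains to show that every balanced $U$ has the form $V_F$. Let $z\le ab$, and take $u$ and $\delta$ from Lemma \ref{decomposition}(1). Applying (B4) to $(e,b\mt z)\in U$ gives $(\delta,b\mt z)\in U$, so $\delta\in U[b]$. Since $a=u\mt\delta$, we have $(a,b)\in U$ iff $(u,b)\in U$. By (B3) and (B1), this holds iff $(t,z)\in U$, where $t=(a\ld z)\ld b$. Take $d$ from Lemma \ref{stable}(1). If $(t,z)\in U$, then (B4) gives $(dt,z)=(dt,z\rd d)\in U$. As $dt\le a\boxplus b\le t$, we conclude that
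$$(a,b)\in U\quad\text{iff}\quad(a\boxplus b,z)\in U.$$
This is true for every $z\le ab$, and $U$ is an upset. So $(a,b)\in U$ iff $a\boxplus b$ belongs to the lattice filter $C=\bigcap_{z\in L}U[z]$.

Put $F=C\cap K$. By Lemma \ref{range}, $U=V_F$, and (A1) and (A3) hold. If $x\in F$ and $d$ is $z$-dense, then $(dx,w)=(dx,w\rd d)\in U$ for all $w\le z$, so $dx\in C$. Also $dx\in K$ by Lemma \ref{range}. This proves (A2).

Finally, let $\m L$ be commutative, let $F$ satisfy (A2), and let $a\boxplus b\in F$. Then $x=(a\to z)\to b\in F$ for $z=ab$. Take $u$ and $\delta$ as before; now $\delta$ is dense. We have $x(b\to z)\le u$, so $\delta x(b\to z)\le a$. Thus $(b\to z)\to a\ge\delta x\in F$, and $b\boxplus a\in F$ by \eqref{eq:eventually}.
\end{proof}

Since $\boxplus$ is a term, \eqref{eq:recover} shows that $(h\times h)[V_F]\subseteq V_{F'}$ iff $h[F]\subseteq F'$. With Theorem \ref{known} and Lemma \ref{morphisms}, this yields:

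\begin{cor}\label{divequivalence}
The category of Nelson conucleus algebras with divisible image is equivalent to the category of triples $(\m L,\imath,F)$ with $\m L$ divisible, $\imath$ cyclic and $F$ admissible. The morphisms of triples are the morphisms $h$ of $\RL$ with $h[F]\subseteq F'$.
\end{cor}

\begin{ex}
Let $\m L$ be a Brouwerian algebra, that is, $xy=x\mt y$. Then $K=L$. Each $x\jn(x\to y)$ is $y$-dense, since $(x\to w)\mt((x\to y)\to w)\le w$ for $w\le y$. Conversely, a $z$-dense $d$ equals $d\jn(d\to(z\mt d))$. So the admissible filters are those that contain all elements $x\jn(x\to y)$, which are the Boolean filters of \cite{BGM}. Moreover, $a\boxplus b=(a\to b)\to b$ and
$$(a\boxplus b)\mt(a\jn(a\to b))\le a\jn b\le a\boxplus b.$$
Hence $a\boxplus b\in F$ iff $a\jn b\in F$, and Corollary \ref{divequivalence} restricts to the equivalence for Nelson-type algebras in \cite[Section 5.1]{BGM}.
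\end{ex}

\section{The number of twist-products}

We now show that the filter in Theorem \ref{main} cannot in general be replaced by a subset of $L$. All our examples have $\m L$ commutative and integral and $\imath=e$. The twist-products are then Kalman lattices, and their conucleus is the term $x\mt e$; see \cite[Section 4.1]{BGM}.

\begin{lem}\label{socle}
Let $\m L$ be a commutative integral residuated lattice with bottom $0$, and let $m\in L$ satisfy $cm=0$ for all $c\ne e$. Let $V$ be a relation that satisfies (B1) and (B2) on the lattice $[0,m]$. Then $U=\{(a,b):(a\mt m,b\mt m)\in V\}$ is a balanced relation on $\m L$ whose restriction to $[0,m]$ is $V$.
\end{lem}

\begin{proof}
Only (B3) for $c\ne e$ needs an argument. In that case $m\le c\to a$ and $m\le c\to b$. Since $V$ contains every pair with a coordinate equal to $m$, both sides of (B3) are true.
\end{proof}

By Lemma \ref{morphisms}, two twist-products over $(\m L,\imath)$ are isomorphic iff an automorphism of $(\m L,\imath)$ carries one balanced relation onto the other.

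\begin{ex}
Let $\m L$ be the chain $0<p<q<m<e$, with $xy=0$ for $x,y\ne e$. The relations $V$ of Lemma \ref{socle} are the complements in $[0,m]^2$ of the symmetric downsets of $\{0,p,q\}^2$. There are eight of these, and $\m L$ has no nontrivial automorphism. So there are at least eight non-isomorphic Kalman lattices with image $\m L$, while $\m L$ has only five lattice filters.
\end{ex}

Let $N(n)$ be the maximum, over all $(\m L,\imath)\in\RL$ with $|L|=n$, of the number of isomorphism classes of algebras $(\m A,\tw)\in\NCA$ with $\m R(\m A,\tw)\cong(\m L,\imath)$. Logarithms are natural.

\begin{thm}\label{count}
We have
$$\log N(n)=\frac n2\log n-\frac n2+O(\sqrt n\log n).$$
The same estimate holds if only Kalman lattices are counted.
\end{thm}

\begin{proof}
For the upper bound, by Theorems \ref{known} and \ref{balanced} it suffices to count the balanced relations $U$ on an $n$-element $\m L$. Such a relation is determined by the map $s(a)=\min U[a]$, which satisfies $s(a)\le b$ iff $s(b)\le a$. It follows that $s$ reverses the order, that $s^2(a)\le a$, and that $s^3=s$. So $s$ restricts to an involution of $I=s[L]$, and $s^2(a)$ is the largest element of $I$ below $a$. Since $s(a)=s(s^2(a))$, the subset $I$ and the involution $s|_I$ determine $U$.

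The number $p_n$ of such pairs has exponential generating function $\exp(x)\exp(x+x^2/2)$. Its coefficients are nonnegative, so evaluating at $x=\sqrt n$ gives
$$N(n)\le p_n\le n!\,n^{-n/2}\exp(2\sqrt n+n/2).$$
Stirling's formula yields the upper bound.

For the lower bound, put $k=\lceil\sqrt{2n}\,\rceil$ and $r=n-k-4$. For large $n$ we have $2\le k\le r\le\binom{k+1}2$. Consider the unordered pairs $\{i,j\}$ with $1\le i,j\le k$, allowing $i=j$. Partition them into $k$ classes according to $i+j$ modulo $k$, and refine this to a partition into exactly $r$ classes. Let $p_{ij}$ be the class of $\{i,j\}$. Then $p_{ij}\ne p_{il}$ whenever $j\ne l$.

Let $L$ be the $n$-element lattice with the six levels
$$\{0\}\ <\ \{p_{ij}:1\le i,j\le k\}\ <\ \{m\}\ <\ \{g_1,\dots,g_k\}\ <\ \{t\}\ <\ \{e\},$$
where each level is an antichain lying entirely below the next. Define a commutative product with unit $e$ by
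$$g_ig_j=p_{ij},\qquad g_it=tt=m,\qquad xy=0\ \text{ if }x\le m\text{ and }y\le t.$$
Any product of three elements different from $e$ is $0$, so the product is associative. It is also monotone, so distributivity over joins need only be checked for incomparable pairs and a multiplier $x\ne e$. For two distinct atoms, all the products involved are $0$. For $j\ne l$ we have
$$g_i(g_j\jn g_l)=m=p_{ij}\jn p_{il},\qquad t(g_j\jn g_l)=m=tg_j\jn tg_l.$$
Since $L$ is finite and $x0=0$, we obtain a commutative integral residuated lattice $\m L$, and $m$ is as in Lemma \ref{socle}.

Every involution $\sigma$ of the set of $r$ atoms extends to an order-reversing involution of $[0,m]$. The relations $V_\sigma=\{(a,b):\sigma(a)\le b\}$ are distinct and satisfy (B1) and (B2) on $[0,m]$. Counting only matchings, with $\ell=\lfloor r/2\rfloor$, we get at least $(2\ell)!/(2^\ell\ell!)$ twist-products over $(\m L,e)$. An automorphism of $\m L$ permutes the $g_i$, and these generate $\m L$, so there are at most $k!$ automorphisms. Therefore
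$$N(n)\ge\frac{(2\ell)!}{2^\ell\,\ell!\,k!}.$$
Since $2\ell=n-O(\sqrt n)$ and $k=O(\sqrt n)$, Stirling's formula yields the lower bound.
\end{proof}

There are only $2^{cn}$ ways to choose $c$ subsets of an $n$-element set. So for no fixed $c$ are Nelson conucleus algebras, or even finite Kalman lattices, determined up to isomorphism by $(\m L,\imath)$ together with $c$ subsets of $L$. By Theorems \ref{balanced} and \ref{main}, one binary relation on $L$, or one lattice filter of $\m E(\m L)$, always suffices.

\end{document}
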